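\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teor}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{mteor}{Theorem}
\renewcommand{\themteor}{\Alph{mteor}}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{obs}[lema]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\toba}{\mathfrak B}
\newcommand{\Oe}{\mathcal O_\epsilon(G)}
\newcommand{\ue}{\mathfrak u_\epsilon(\mathfrak g)}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hopf algebras over finite quantum subgroups]
{Hopf algebras over the finite quantum subgroups of a simple quantum group}
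\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry out the generalized lifting method for every finite-dimensional quotient $A$ of the quantized coordinate algebra of a simply connected simple group at a root of unity of odd order $\ell\geq 7$ (prime to $3$ in type $G_2$). We determine the finite-dimensional Nichols algebras over $A$, and we prove that every finite-dimensional Hopf algebra whose coradical generates $A$ is a cocycle deformation of the bosonization of one of them. Nothing is assumed about the diagram or the infinitesimal braiding, and $A$ need not be basic. As a consequence, many quantum subgroups are the Hopf coradical of no larger finite-dimensional Hopf algebra.
\end{abstract}

\maketitle

\section*{Introduction}

We work over the field $\C$. The main tool available for Kaplansky's problem \cite{K} of classifying finite-dimensional Hopf algebras is the Lifting Method \cite{AS}, which requires the coradical to be a subalgebra. Andruskiewitsch and Cuadra \cite{AC} proposed to drop this requirement by starting from the Hopf subalgebra that the coradical generates, the \emph{Hopf coradical}.

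Let us recall their proposal. We say that a finite-dimensional Hopf algebra $H$ is a \emph{Hopf algebra over $A$} if $A$ is a Hopf subalgebra containing the coradical of $H$. This holds in particular when $A$ is the Hopf coradical. The subspaces $H_{[n]}=\bigwedge^{n+1}A$ then form the \emph{standard filtration}, and $\gr H\simeq R\#A$. Here $R$, the \emph{diagram}, is a connected graded Hopf algebra in the category $\yd A$ of Yetter-Drinfeld modules, and $R(1)$ is the \emph{infinitesimal braiding}. To classify the Hopf algebras over $A$ one has to
\begin{enumerate}
\item[$(a)$] find the $V\in\yd A$ whose Nichols algebra $\toba(V)$ is finite-dimensional;
\item[$(b)$] find the $H$ with $\gr H\simeq \toba(V)\#A$;
\item[$(c)$] show that every diagram is a Nichols algebra.
\end{enumerate}

Quantum subgroups are the natural source of Hopf coradicals that are not semisimple; see \cite{XH} for recent work on Hopf algebras generated by the coradical. Garc\'ia and Giraldi \cite{GG} solved $(a)$ and $(b)$ for an $8$-dimensional quantum subgroup of $SL_2$ and indecomposable $V$, assuming $(c)$. Further examples were treated by Hu and Xiong \cite{HX}. Andruskiewitsch and Angiono \cite{AA} then solved $(a)$ and $(c)$ whenever $A$ is basic with abelian character group. A quantum subgroup lying over a non-abelian group is not of this kind, nor is any of its cocycle deformations.

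In this paper we solve $(a)$, $(b)$ and $(c)$ for all finite quantum subgroups of a simple quantum group, under a mild restriction on the parameter. Let $G$ be a simply connected simple algebraic group. Let $\epsilon$ be a root of unity of \emph{odd order $\ell\geq7$}, with $3\nmid\ell$ in type $G_2$. Let $A$ be any finite-dimensional quotient Hopf algebra of $\Oe$. By \cite{AG1}, $A$ determines a connected subgroup $L\subseteq G$ containing the maximal torus $T$, and a finite subgroup $\Gamma\subseteq L$ such that $\C^\Gamma$ is central in $A$. All finite subgroups of $G$ occur. Put
\[
Z=\Gamma\cap Z(L).
\]
The quotient $A_Z$ of $A$ that lies over $Z$ is basic. It determines a braided vector space $Y$ of Cartan type, whose vertices are the simple roots and their negatives that occur in $L$. Every $V\in\yd A$ has a \emph{support} in $\Gamma$. If the support lies in $Z$, then $V$ has a space of highest weights $V^\circ$, and $Y\oplus V^\circ$ is of diagonal type. Our first main result is the following; the definitions are in Sections \ref{sec:qs} and \ref{sec:yd}.

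\begin{mteor}\label{thm:A}
Let $V\in\yd A$ be finite-dimensional. Then $\toba(V)$ is finite-dimensional if and only if
\begin{enumerate}
\item[$(i)$] the support of $V$ is contained in $Z$;
\item[$(ii)$] $V$ is semisimple; and
\item[$(iii)$] $\toba(Y\oplus V^\circ)$ is one of the finite-dimensional Nichols algebras of diagonal type, which are classified in \cite{H2}.
\end{enumerate}
In this case $\dim\toba(V)=\dim\toba(Y\oplus V^\circ)/\dim\toba(Y)$.
\end{mteor}

The simple objects satisfying $(i)$ are parametrized in Lemma \ref{lem:clifford}. Our second main result settles $(b)$ and $(c)$.

\begin{mteor}\label{thm:B}
Let $H$ be a finite-dimensional Hopf algebra over $A$, with infinitesimal braiding $V$. Then the diagram of $H$ is $\toba(V)$, and
\[
H\simeq(\toba(V)\#A)_\sigma ,
\]
where $\sigma$ is inflated from a $2$-cocycle on $\toba(V)\#A_Z$ that is trivial on $A_Z\ot A_Z$. Conversely, for $V$ as in Theorem \ref{thm:A}, every such deformation is a Hopf algebra over $A$.
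\end{mteor}

This is the counterpart, for quantum subgroups, of the classification of pointed Hopf algebras with abelian group \cite{H2,An,AGI}. It has the following consequence, which resembles the collapse of pointed Hopf algebras over finite simple groups, see \cite{ACa}. For a finite subgroup $\Gamma\subset G$, let $\mathcal O_\epsilon(\Gamma)$ be the quotient of $\Oe$ by the ideal generated by the functions in $\mathcal O(G)$ that vanish on $\Gamma$. It is generated by its coradical and has dimension $|\Gamma|\,\ell^{\dim G}$.

\begin{mteor}\label{thm:C}
Assume that $\Gamma\cap Z(G)=1$ and that $\ell$ is prime to $6\,|Z(G)|$. Then there is a finite-dimensional Hopf algebra $H\neq\mathcal O_\epsilon(\Gamma)$ with Hopf coradical $\mathcal O_\epsilon(\Gamma)$ if and only if $G=SL_m$ and $\ell$ divides $m+1$.
\end{mteor}

For instance, if $\ell$ is prime to $6$, there is no such $H$ for any finite subgroup of $G_2$, $F_4$ or $E_8$.

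The proofs have two main steps. The group $\Gamma$ cannot in general be moved into $T$, but each of its elements can, at the price of a cocycle deformation. This allows us to bound the support one element at a time. We then show that the property of being a cocycle deformation of the associated graded Hopf algebra passes from the identity fibre of a central extension to the whole extension. The obstruction lies in the first cohomology of a finite group with values in a unipotent group.

The bound on $\ell$ is needed for the first step, and we do not treat $\ell=3,5$ or even $\ell$. We also do not give presentations of the deformations or sort them into isomorphism classes.

The paper is organized as follows. Section \ref{sec:prelim} collects the results that we use and a criterion for a cocycle to respect a filtration. Section \ref{sec:qs} describes the quantum subgroups, and Section \ref{sec:yd} their Yetter-Drinfeld modules. Theorem \ref{thm:A} is proved in Section \ref{sec:nichols}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:over}.

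\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Apart from $\Oe$, $\mathcal O(G)$, and Nichols algebras whose dimension is in question, all Hopf algebras are finite-dimensional. Our general reference is \cite{Mo}. A Hopf algebra is \emph{basic} if its dual is pointed.

A \emph{twist} of $H$ is an invertible $J\in H\ot H$ with
\[
J_{12}\,(\Delta\ot\id)(J)=J_{23}\,(\id\ot\Delta)(J),\qquad(\eps\ot\eps)(J)=1.
\]
The Hopf algebra $H^J$ is the algebra $H$ with comultiplication $J\Delta(\cdot)J^{-1}$. The categories $\yd H$ and $\yd{H^J}$ are braided equivalent, by a functor that does not change the underlying modules \cite{MO}.

A \emph{cocycle} $\sigma$ on $H$ is a twist of $H^*$. The \emph{cocycle deformation} $H_\sigma$ is the coalgebra $H$ with product $\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)})$. The product $\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}$ makes $H$ an $(H_\sigma,H)$-biGalois object ${}_\sigma H$, with both coactions given by $\Delta$. Conversely, two Hopf algebras joined by a biGalois object are cocycle deformations of each other \cite{Sb}.

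\subsection{Liftings and the standard filtration}\label{subsec:std}
Let $K=\bigoplus_{n\geq0}K(n)$ be a graded Hopf algebra. A \emph{lifting} of $K$ is a Hopf algebra $H$ with an increasing Hopf algebra filtration and an isomorphism $\gr H\simeq K$. An isomorphism of liftings is a filtered isomorphism inducing the identity of $K$. The coradical of a lifting lies in the first term $K(0)$ of its filtration.

If $\sigma$ is a cocycle on $K$ equal to $\eps\ot\eps$ on $K(0)\ot K(0)$, then $K_\sigma$, filtered by degree, is a lifting of $K$. We call the liftings isomorphic to one of these \emph{cocycle liftings}.

A graded coalgebra is \emph{strict} if the component $\Delta_{1,n-1}$ of its comultiplication is injective in each degree $n\geq2$. A bosonization $R\#A$ is strict if and only if $R$ is. A strict connected $R$ is a Nichols algebra if and only if it is generated by $R(1)$.

A Hopf algebra $H$ over $A$ is a lifting of $\gr H=R\#A$ \cite{AC}, and $\gr H$ is strict. Indeed, let $x\in H_{[n]}$ with $\Delta_{1,n-1}(\bar x)=0$. Then $\Delta(x)\in A\ot H+H\ot H_{[n-2]}$, so $x\in H_{[n-1]}$.

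\subsection{Nichols algebras of diagonal type}
The Dynkin diagram of a diagonal braiding $(q_{ij})$ has vertex labels $q_{ii}$ and edge labels $q_{ij}q_{ji}$. We use the following results.

\begin{teor}[\cite{An,AGI}]\label{thm:pointed}
Let $Q$ be a pointed Hopf algebra with abelian group $X$ of group-likes and infinitesimal braiding $N\in\yd{\C X}$. Then $Q$ is generated by group-like and skew-primitive elements, and it is a cocycle deformation of $\toba(N)\#\C X$.
\end{teor}

\begin{teor}[\cite{H1,H2}]\label{thm:heck}
Let $(q_{ij})$ be a diagonal braiding with finite-dimensional Nichols algebra.
\begin{enumerate}
\item[$(i)$] If $q_{ii}$ has odd order at least $7$, then every $q_{ij}q_{ji}$ is a power of $q_{ii}$.
\item[$(ii)$] If all labels have order prime to $6$, then $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a Cartan matrix $(a_{ij})$ of finite type.
\end{enumerate}
\end{teor}

Part $(i)$, and the fact that the braiding in $(ii)$ is of Cartan type, are read off the list of diagrams of rank two, \cite[Table 1]{H2}. That the Cartan matrix is of finite type is proved in \cite{H1}.

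\begin{teor}[\cite{AA}]\label{thm:AA}
Let $P=\toba(Y)\#\C X$ be finite-dimensional, with $X$ abelian. For finite-dimensional $V\in\yd P$, let $V^\circ\in\yd{\C X}$ be the socle of the $P$-comodule $V$.
\begin{enumerate}
\item[$(i)$] $V\mapsto V^\circ$ is a bijection between the simple objects of $\yd P$ and those of $\yd{\C X}$.
\item[$(ii)$] If $\toba(V)$ is finite-dimensional, then $V$ is semisimple.
\item[$(iii)$] If $V$ is semisimple, then $\toba(V)\#\toba(Y)\simeq\toba(Y\oplus V^\circ)$.
\end{enumerate}
\end{teor}

\subsection{Liftings that are cocycle deformations}\label{subsec:orbit}
Let $\G$ be a linear algebraic group with a cocharacter $\lambda$. Let $\G^+$ be the unipotent subgroup of those $g$ with $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$. For reductive $\G$, the next lemma is a case of \cite[Theorem 3.3]{BMRT}.

\begin{lema}\label{lem:orbit}
Let $\G$ act on an affine variety. If $x\in\G x_0$ and $\lim_{t\to0}\lambda(t)x=x_0$, then $x\in\G^+x_0$.
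\end{lema}

\begin{proof}
Note that $\lambda$ fixes $x_0$. Let $\G^{\leq}$ be the subgroup of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit as $t\to\infty$. The set $\G^+\G^{\leq}$ is open in $\G$ \cite[Proposition 2.1.8]{CGP}. So $\G^+\G^{\leq}x_0$ is a $\lambda$-stable open neighbourhood of $x_0$ in its orbit, and therefore it contains $x$.

Write $x=upx_0$ with $u\in\G^+$ and $p\in\G^{\leq}$, and put $y=u^{-1}x=px_0$. Then $\lambda(t)y$ tends to $x_0$ as $t\to0$, and it has a limit as $t\to\infty$. A morphism from $\mathbb P^1$ to an affine variety is constant, so $y=x_0$.
\end{proof}

Let $B$ be a graded algebra. Consider the affine variety of pairs $(\Delta,\Phi)$, where $\Delta:B\to B\ot B$ is an algebra map and $\Phi\in B^{\ot3}$. The group
\[
\G(B)=(B\ot B)^\times\rtimes\operatorname{Aut}_{\rm alg}(B),\qquad
(J,f)(J',f')=\big(J\,f^{\ot2}(J'),\,ff'\big),
\]
acts on it. Automorphisms act by transport of structure, and $J$ acts by Drinfeld's gauge transformation
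\[
J\cdot(\Delta,\Phi)=\Big(J\Delta J^{-1},\ J_{23}\,(\id\ot\Delta)(J)\,\Phi\,(\Delta\ot\id)(J)^{-1}J_{12}^{-1}\Big).
\]
Let $\lambda(t)$ act on $B(n)$ by $t^n$. Then $\G(B)^+$ consists of the pairs $(J,f)$ such that $J-1$ has only terms of positive degree and $f-\id$ raises degrees.

\begin{prop}\label{prop:filtered}
If a lifting $H$ of $K$ is isomorphic as a Hopf algebra to some cocycle deformation of $K$, then it is a cocycle lifting.
\end{prop}

\begin{proof}
Put $B=K^*$. The dual $H^*$ has a decreasing filtration with associated graded $B$. We split it and identify $H^*$ with $B$ as a vector space. The structure maps of $H^*$, transported by $\lambda(t)$, tend to those of $B$ as $t\to0$.

By hypothesis $H^*$ is isomorphic to a twist of $B$, so the two algebras are isomorphic. Apply Lemma \ref{lem:orbit} to $GL(B)$ acting on multiplications. After changing the splitting, we may then assume that $H^*=B$ as algebras.

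Now $(\Delta_{H^*},1)$ lies in the $\G(B)$-orbit of $(\Delta_B,1)$. By Lemma \ref{lem:orbit} again, it equals $(J,f)\cdot(\Delta_B,1)$ with $(J,f)\in\G(B)^+$. Hence $\sigma=(f^{-1})^{\ot2}(J)$ is a twist of $B$ whose term of degree zero is $1$. Moreover $f:B^\sigma\to H^*$ is a filtered isomorphism inducing the identity of $B$. Dualizing gives the claim.
\end{proof}

Let $A$ be basic, with abelian group $\Lambda=G(A^*)$. Let $P$ be the dual of the graded Hopf algebra attached to the coradical filtration of $A^*$. By Theorem \ref{thm:pointed} and Proposition \ref{prop:filtered},
\begin{equation}\label{eq:PJ}
A=P^J,\qquad P=\toba(Y)\#\C X,\qquad X=\widehat\Lambda,
\end{equation}
for some twist $J$ and some $Y\in\yd{\C X}$. The identification of the algebras $A$ and $P$ is compatible with restriction of functionals to $\Lambda$.

\section{The quantum subgroups of $\Oe$}\label{sec:qs}

Let $\alpha_i$, $i\in I$, be the simple roots of $G$, with short roots of squared length $2$. Each $\epsilon^{(\alpha_i,\alpha_i)}$ has order $\ell$. We recall some facts from \cite{L,DL}.

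The Hopf algebra $\Oe$ consists of the matrix coefficients of the finite-dimensional modules of type $1$ over Lusztig's divided power algebra. Its dual $\U$ contains $E_i$, $F_i$, $E_i^{(\ell)}$ and $F_i^{(\ell)}$. It also contains $T$, as a group of group-like elements. There are $K_i\in T$ with $K_i^\ell=1$, $\alpha_j(K_i)=\epsilon^{(\alpha_i,\alpha_j)}$ and
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_iK_i)=F_iK_i\ot1+K_i\ot F_iK_i .
\]

The quantum Frobenius map makes $\mathcal O(G)$ a central Hopf subalgebra of $\Oe$. Restriction to $\mathcal O(G)$ sends $t\in T$ to $t^\ell$, and sends $E_i^{(\ell)}$, $F_i^{(\ell)}$ to root vectors. For $y\in G$ put
\[
\U_y=\{\varphi\in\U:\ \varphi(fa)=f(y)\varphi(a)\text{ for all }f\in\mathcal O(G),\ a\in\Oe\}.
\]
Then $\U_y\U_{y'}\subseteq\U_{yy'}$ and $t\in\U_{t^\ell}$. Also $\U_1$ is the small quantum group $\ue$, generated by the $E_i$, $F_i$, $K_i$.

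A \emph{quantum subgroup} will mean a finite-dimensional quotient Hopf algebra $A$ of $\Oe$. The image of $\mathcal O(G)$ in $A$ is $\C^\Gamma$ for a finite subgroup $\Gamma\subset G$. Let $e_\gamma$ be its primitive idempotents. Then
\[
U:=A^*=\bigoplus_{\gamma\in\Gamma}U_\gamma,\qquad U_\gamma=(e_\gamma A)^*=U\cap\U_\gamma .
\]
We need the following part of the classification of Andruskiewitsch and Garc\'ia.

\begin{teor}[\cite{AG1}]\label{thm:AG}
Every Hopf subalgebra of $\ue$, and in particular $U_1$, is generated by elements $E_i$ $(i\in I_+)$, elements $F_i$ $(i\in I_-)$, and a subgroup of $\langle K_i:i\in I\rangle$ containing $K_i$ for $i\in I_+\cup I_-$. Here $I_\pm\subseteq I$. Let $I_\pm$ be the sets attached to $U_1$, and let $L'$ be generated by the root subgroups of $\alpha_i$ $(i\in I_+)$ and $-\alpha_i$ $(i\in I_-)$. Then $\Gamma$ is contained in the connected group $L=TL'$.
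\end{teor}

The centre of $L$ is $\{t\in T:\alpha_i(t)=1\text{ for }i\in I_+\cup I_-\}$. So $Z=\Gamma\cap Z(L)$ lies in $T$ and is central in $\Gamma$.

For a subgroup $C\subseteq\Gamma$ put $e_C=\sum_{\gamma\in C}e_\gamma$ and $A_C=e_CA$. This is a quotient Hopf algebra of $A$. It is a quantum subgroup with group $C$ and the same sets $I_\pm$.

\begin{lema}\label{lem:toral}
Assume that $\Gamma\subset T$. Then $A$ is basic and $\Lambda=G(U)$ is a subgroup of $T$. In \eqref{eq:PJ}, the space $Y$ has a basis $y_i^\pm$, $i\in I_\pm$, where $y_i^\pm$ has degree $\alpha_i^{\pm1}\in X$ and $\chi\in X$ acts on $y_i^\pm$ by $\chi(K_i)$. The element $\alpha_i^\ell\in X\subset P$ equals the function $\alpha_i|_\Gamma\in\C^\Gamma\subset A$.
\end{lema}

\begin{proof}
For $\gamma\in\Gamma$ choose $t\in T$ with $t^\ell=\gamma$. Then $U_\gamma$ is a subcoalgebra of $\U_\gamma=t\,\ue$, which is pointed with group-likes in $T$. This proves the first claim.

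The infinitesimal braiding of $U$ lies in $U_1$. So it is spanned by the $E_i$, $i\in I_+$, and the $F_iK_i$, $i\in I_-$. These have degree $K_i$ and weight $\alpha_i^{\pm1}$, and duality exchanges degrees and weights.

Finally, $\alpha_i|_\Gamma$ is a central group-like element of $A$, so it is also group-like in $P$. Its restriction to $\Lambda$ is $t\mapsto\alpha_i(t^\ell)$.
\end{proof}

The next lemma conjugates $\Gamma$ inside $L$. Cocycle deformations between quantum subgroups are studied in \cite{AG2}, and twists arising from exponentials of divided powers appear in \cite{Ne}.

\begin{lema}\label{lem:conj}
Let $x\in L'$. There is a cocycle $\sigma$ on $A$, inflated from $A_{\{1\}}$, such that $A_\sigma$ is isomorphic to a quantum subgroup with group $x\Gamma x^{-1}$ and the same sets $I_\pm$. Under this isomorphism $e_\gamma$ corresponds to $e_{x\gamma x^{-1}}$.
\end{lema}

\begin{proof}
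It is enough to treat $x$ in one of the root subgroups generating $L'$. We take the root $\alpha_i$ with $i\in I_+$; the case of $-\alpha_i$ is symmetric. For $c\in\C$ put $z=\exp(cE_i^{(\ell)})$. This is a well-defined unit of $\U$, because $E_i^{(\ell)}$ is nilpotent on each module. We have
\[
\Delta(E_i^{(\ell)})=E_i^{(\ell)}\ot1+1\ot E_i^{(\ell)}+\phi,
\]
where $\phi$ is a linear combination of the elements $E_i^rK_i^{\ell-r}\ot E_i^{\ell-r}$ with $0<r<\ell$. The element $\phi$ is nilpotent, and $E_i^{(\ell)}$ commutes with $E_i$ and $K_i$. Hence
\[
\Delta(z)=(z\ot z)\,\sigma,\qquad \sigma=\exp(c\phi)\in U_1\ot U_1 .
\]
By coassociativity, $\sigma$ is a twist. The formula also shows that $z\in\U_x$, where $x$ runs through the root subgroup as $c$ varies. For $a\in U$,
\[
\Delta(zaz^{-1})=(z\ot z)\,\sigma\Delta(a)\sigma^{-1}(z\ot z)^{-1}.
\]
Thus $zUz^{-1}$ is the dual of a quantum subgroup, and conjugation by $z$ is an isomorphism of Hopf algebras $U^\sigma\to zUz^{-1}$. It maps $U_\gamma$ into $\U_{x\gamma x^{-1}}$.

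The Hopf subalgebras $zU_1z^{-1}$ of $\ue$ depend algebraically on $c$. By Theorem \ref{thm:AG}, $\ue$ has only finitely many Hopf subalgebras. So $zU_1z^{-1}=U_1$, and the sets $I_\pm$ do not change.
\end{proof}

\begin{obs}\label{rmk:examples}
$(a)$ Let $\Gamma$ be non-abelian. Then every twist of $U$ has a noncommutative semisimple Hopf quotient, namely a twist of $\C\Gamma$. Hence no twist of $U$ is pointed with abelian group.

$(b)$ Let $A=\mathcal O_\epsilon(\Gamma)$, so that $U_1=\ue$ and $L=G$. The Steinberg module $St$ is simple and projective over $U_1$, hence also over $U$, by Maschke's argument. The projective cover of a simple $U$-module $S$ is a summand of $St^*\ot St\ot S$. So $A$ is generated by its coradical.
\end{obs}

\section{The category $\yd A$}\label{sec:yd}

Let $A$ be a quantum subgroup and $V\in\yd A$. Then $V=\bigoplus_\gamma V_\gamma$, where $V_\gamma=e_\gamma V$ is an $A$-submodule. The \emph{support} of $V$ is $\{\gamma:V_\gamma\neq0\}$. Since the $e_\gamma$ are central in $A$, the Yetter-Drinfeld condition gives
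\begin{equation}\label{eq:coaction}
\delta(V_\gamma)\subseteq\bigoplus_{a\in\Gamma}e_aA\ot V_{a^{-1}\gamma a}.
\end{equation}

\begin{lema}\label{lem:restrict}
Let $C\subseteq\Gamma$ be a subgroup, and let $D\subseteq C$ be stable under conjugation by $C$. Then $V_D=\bigoplus_{\gamma\in D}V_\gamma$, with the coaction $(e_C\ot1)\delta$, is an object of $\yd{A_C}$. Its braiding is the restriction of the braiding of $V$. On objects supported in $C$, this construction is a braided monoidal functor to $\yd{A_C}$.
\end{lema}

\begin{proof}
The action of $A$ on $V_D$ factors through $A_C$. By \eqref{eq:coaction}, the coaction $(e_C\ot1)\delta$ preserves $V_D$. The Yetter-Drinfeld condition passes to the quotient $A_C$. For $v,w\in V_D$ we have
\[
c(v\ot w)=v_{(-1)}w\ot v_{(0)}=e_Cv_{(-1)}w\ot v_{(0)}.
\]
The last assertion follows from the same formula and from $V_\gamma\ot V'_{\gamma'}\subseteq(V\ot V')_{\gamma\gamma'}$.
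\end{proof}

From now on $P$, $X$, $Y$ and $\Lambda$ refer to the basic Hopf algebra $A_Z$, unless we say otherwise. They are described by Lemma \ref{lem:toral}. We put $F=\Gamma/Z$.

\begin{defi}
Let $V\in\yd A$ be supported in $Z$. We regard it as an object of $\yd{A_Z}\simeq\yd P$, and define $V^\circ\in\yd{\C X}$ as in Theorem \ref{thm:AA}. It is a sum of one-dimensional objects, the \emph{highest weights} of $V$, each given by an element of $X\times\Lambda$.
\end{defi}

\begin{lema}\label{lem:clifford}
A finite-dimensional object supported in $Z$ is semisimple in $\yd A$ if and only if it is semisimple in $\yd{A_Z}$.

The group $F$ acts on $X\times\Lambda$. The simple objects of $\yd A$ supported in $Z$ correspond to the $F$-conjugacy classes of pairs $(\beta,\rho)$. Here $\beta\in X\times\Lambda$, and $\rho$ is an irreducible projective representation of the stabilizer of $\beta$, with a multiplier determined by $\beta$. The highest weights of this object are the elements of the orbit of $\beta$, each with multiplicity $\dim\rho$.
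\end{lema}

\begin{proof}
The objects of $\yd A$ are the modules over the Drinfeld double $\mathcal D=UA$. Since $e_\gamma$ is central in $A$, the multiplication rule of the double gives $AU_\gamma=U_\gamma A$. So $\mathcal D$ is graded by $\Gamma$, and hence by $F$. Each $U_\gamma$ contains a unit, by the normal basis theorem \cite{Sn} applied to $U\to\C\Gamma$.

By \eqref{eq:coaction}, $e_Z$ is central in $\mathcal D$. The objects supported in $Z$ are the $e_Z\mathcal D$-modules, and $e_Z\mathcal D$ is a crossed product of the double of $A_Z$ by $F$. Both claims now follow from Maschke's and Clifford's theorems for crossed products, together with Theorem \ref{thm:AA}$(i)$.
\end{proof}

\section{Nichols algebras in $\yd A$}\label{sec:nichols}

The following result is the only place where the bound $\ell\geq7$ enters the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{prop}\label{prop:support}
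If $\toba(V)$ is finite-dimensional, then the support of $V$ is contained in $Z$.
\end{prop}

\begin{proof}
Let $V_\gamma\neq0$, and put $C=\langle\gamma\rangle$. By Lemma \ref{lem:restrict}, $V_\gamma$ is an object of $\yd{A_C}$ and a braided subspace of $V$. So $K=\toba(V_\gamma)\#A_C$ is a finite-dimensional graded Hopf algebra. For each character $\nu\in\widehat C\subset\C^C$,
\begin{equation}\label{eq:flux}
\nu\,w\,\nu^{-1}=\nu(\gamma)\,w\qquad\text{for all } w\in K(1).
\end{equation}

The element $\gamma$ has finite order and $L=TL'$ is connected. So there is $x\in L'$ with $t=x\gamma x^{-1}\in T$. Let $\sigma$ be the cocycle on $A_C$ given by Lemma \ref{lem:conj}, and inflate it to $K$. Then $K_\sigma$ is graded, and its part of degree zero is a quantum subgroup with group $\langle t\rangle\subset T$.

The cocycle factors through $A_{\{1\}}$, where $\nu$ maps to $1$. So left and right multiplication by $\nu$ are the same in $K$ and in $K_\sigma$. Thus \eqref{eq:flux} holds in $K_\sigma$, with $t$ and $\langle t\rangle$ in place of $\gamma$ and $C$.

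For the rest of this proof, write $K_\sigma(0)=P^J$ as in \eqref{eq:PJ} and Lemma \ref{lem:toral}. Put $Q=(K_\sigma)^{J^{-1}}$. This is a graded Hopf algebra with $Q(0)=P$, so it is pointed with abelian group $X$. It has the same multiplication as $K_\sigma$.

Write $Q=R\#P$. The socle of the nonzero $P$-comodule $R(1)$ is stable under $X$. Hence there is a nonzero $w\in Q(1)$, and there are $g\in X$ and $\xi\in\widehat X$, such that
\[
\Delta(w)=w\ot1+g\ot w,\qquad \chi w\chi^{-1}=\xi(\chi)w\quad(\chi\in X).
\]
The infinitesimal braiding of $Q$ contains $Y\oplus\C w$. So $\toba(Y\oplus\C w)$ is finite-dimensional.

Let $i\in I_\pm$. The vertex $y_i^\pm$ has label $\epsilon^{\pm(\alpha_i,\alpha_i)}$, of odd order $\ell\geq7$. The edge joining it to $w$ has label $\xi(\alpha_i)^{\pm1}g(K_i)$. By Theorem \ref{thm:heck}$(i)$, this edge label is an $\ell$-th root of unity. As $K_i^\ell=1$, we get $\xi(\alpha_i^\ell)=1$. On the other hand, Lemma \ref{lem:toral} and \eqref{eq:flux} give $\xi(\alpha_i^\ell)=\alpha_i(t)$.

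So $\alpha_i(t)=1$ for all $i\in I_+\cup I_-$, that is, $t\in Z(L)$. Therefore $\gamma=x^{-1}tx=t$ lies in $Z$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
Condition $(i)$ is necessary by Proposition \ref{prop:support}. Assume that it holds. By Lemma \ref{lem:restrict}, $\toba(V)$ is also the Nichols algebra of $V$ in $\yd{A_Z}$. It therefore has the same dimension as the Nichols algebra of the corresponding object of $\yd P$. By Lemma \ref{lem:clifford}, that object is semisimple if and only if $V$ is. The theorem now follows from Theorem \ref{thm:AA}. \qed

\section{Hopf algebras over $A$}\label{sec:over}

We first treat the quotient $A_Z$, and then pass from $A_Z$ to $A$. The first assertion of the next proposition is due to Andruskiewitsch and Angiono \cite{AA}; we include its short proof.

\begin{prop}\label{prop:basic}
Let $A'$ be a basic Hopf algebra with $G(A'^*)$ abelian. Let $R$ be a finite-dimensional, strict, connected graded Hopf algebra in $\yd{A'}$. Then $R$ is a Nichols algebra, and every lifting $H$ of $K=R\#A'$ is a cocycle lifting.
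\end{prop}

\begin{proof}
Write $A'=P^J$ as in \eqref{eq:PJ}. Put $Q=H^{J^{-1}}$ and $Q'=K^{J^{-1}}$. As $J$ has degree zero, $Q'$ is graded with $Q'(0)=P$, and $Q$ is a lifting of $Q'$. Hence both are pointed with abelian group $X$.

The component $\Delta_{1,n-1}$ of $Q'$ is that of $K$ conjugated by $J^{-1}$. So $Q'$ is strict, and its skew-primitive elements lie in degrees $0$ and $1$. By Theorem \ref{thm:pointed}, the algebra $Q'=K$ is generated in these degrees. So $R$ is generated by $R(1)$, and it is a Nichols algebra.

Let $N,N'\in\yd{\C X}$ be the infinitesimal braidings of the pointed Hopf algebras $Q$ and $Q'$. The leading term of a $(g,1)$-primitive element of $Q$ is $(g,1)$-primitive in $Q'$, and taking leading terms commutes with conjugation by $X$. Since $\yd{\C X}$ is semisimple, $N$ embeds in $N'$. By Theorem \ref{thm:pointed},
\[
\dim\toba(N)=\dim Q/|X|=\dim Q'/|X|=\dim\toba(N'),
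\]
so $N\simeq N'$. By the same theorem, $Q$ is a cocycle deformation of $Q'$. By Proposition \ref{prop:filtered}, we may assume that $Q=Q'_\sigma$ as liftings, with $\sigma$ trivial on $P\ot P$.

Let $\mathcal E={}_\sigma Q'$. This is a filtered $(Q,Q')$-bicomodule algebra with $\gr\mathcal E=Q'$. It contains $P$ as a subalgebra, and both coactions restrict on $P$ to its comultiplication. We may therefore regard $J$ as a unit of $Q\ot\mathcal E$ and of $\mathcal E\ot Q'$, and conjugate the two coactions by it.

By the twist equation, the new coactions make $\mathcal E$ a bicomodule algebra over $(Q^J,Q'^J)=(H,K)$. It is filtered, and its associated graded object is the regular bicomodule algebra $K$. The two Galois maps are bijective, since their associated graded maps are. So $H$ is a cocycle deformation of $K$, and Proposition \ref{prop:filtered} finishes the proof.
\end{proof}

The next result holds for arbitrary graded Hopf algebras.

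\begin{teor}\label{thm:descent}
Let $K$ be a graded Hopf algebra and $F$ a finite group. Let $\C^F\subseteq K(0)$ be a Hopf subalgebra that is central in $K$, with primitive idempotents $e_g$. Let $H$ be a lifting of $K$. Then $\C^F$ is central in $H$.

If moreover $e_1H$ is a cocycle lifting of $e_1K$, then $H\simeq K_\sigma$, where $\sigma$ is inflated from a cocycle on $e_1K$ that is trivial on $e_1K(0)\ot e_1K(0)$.
\end{teor}

\begin{proof}
The filtration of $H$ consists of $\C^F$-bimodules. So $\gr(e_gHe_h)=e_gKe_h=0$ for $g\neq h$, and $\C^F$ is central in $H$.

Put $B=K^*$ and $B'=H^*$. These algebras are graded by $F$, with components $B_g=(e_gK)^*$ and $B'_g=(e_gH)^*$, which are subcoalgebras. The decreasing filtration of $B'$ satisfies $\gr B'_g=B_g$. Call a twist \emph{admissible} if it lies in $B_1'\ot B_1'$ and has leading term $1$. An admissible twist changes neither the decomposition of $B'$ nor $\gr B'$.

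We must show that, after admissible twists, there is a filtered isomorphism $B\simeq B'$ inducing the identity of $B$. By hypothesis, after a first admissible twist we may identify $B'_1$ with $B_1$ as filtered Hopf algebras.

\smallskip
\emph{Step 1: homogeneous units.} Let $N'$ be the group of $F$-homogeneous units of $B'$, and $N$ the group of $F$-homogeneous units of $B(0)$. The degree map $N\to F$ is surjective by the normal basis theorem \cite{Sn}. The map $N'\to N$, $w\mapsto\bar w$, is surjective because the filtration is finite.

Let $\mathcal S\subseteq\G(B_1)$ be the stabilizer of $(\Delta,1)$, in the notation of \S\ref{subsec:orbit}. For $w$ in $N'$ or in $N$ put
\[
\theta(w)=(J_w,\ \ad w|_{B_1}),\qquad J_w=\Delta(w)(w\ot w)^{-1}\in B_1\ot B_1,
\]
where $\ad w$ is conjugation by $w$. The right-hand side is computed in $B'$ or in $B$, respectively. The two definitions agree on $N\cap B_1$.

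Transporting $\Delta$ by $\ad w$ gives $J_w^{-1}\Delta J_w$. The element $J_w^{-1}$ satisfies the twist equation, both sides of which equal $w^{\ot3}\,(\Delta\ot\id)\Delta(w)^{-1}$. So $\theta(w)\in\mathcal S$. Also $J_{ww'}=J_w\,(\ad w)^{\ot2}(J_{w'})$, so $\theta$ is a homomorphism on each of the two groups.

For $s=(J,f)\in\mathcal S$ we have $\Delta f=J\,f^{\ot2}\Delta(\cdot)\,J^{-1}$. This gives
\begin{equation}\label{eq:normal}
s\,\theta(y)\,s^{-1}=\theta(f(y))\qquad\text{for all }y\in B_1^\times.
\end{equation}

\smallskip
\emph{Step 2: the obstruction.} Put $\mathcal S^+=\mathcal S\cap\G(B_1)^+$, a unipotent algebraic group. Let $\mathfrak n\subset B_1$ be the ideal spanned by the elements of positive degree. Then $\mathcal I=\theta(1+\mathfrak n)$ is a closed subgroup of $\mathcal S^+$. By \eqref{eq:normal} it is normalized by $\mathcal S^+$ and by $\theta(N)$. So $N$ acts by conjugation on the unipotent group $\mathcal W=\mathcal S^+/\mathcal I$.

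For $y\in N\cap B_1$ and $s=(J,f)\in\mathcal S^+$, equation \eqref{eq:normal} gives
\[
\theta(y)\,s\,\theta(y)^{-1}=\theta\big(yf(y)^{-1}\big)\,s\in\mathcal Is.
\]
Hence the action of $N$ on $\mathcal W$ factors through $F$.

For $w\in N'$, the leading term of $\theta(w)$ is $\theta(\bar w)$. So
\[
c(w)=\theta(w)\theta(\bar w)^{-1}\in\mathcal S^+,\qquad
c(ww')=c(w)\cdot\theta(\bar w)\,c(w')\,\theta(\bar w)^{-1}.
\]
If $w\in B_1^\times$, then $c(w)=\theta(w\bar w^{-1})\in\mathcal I$. Thus $c$ induces a $1$-cocycle $F\to\mathcal W$.

The lower central series of $\mathcal W$ has vector groups as quotients, and the higher cohomology of $F$ with values in a complex vector space vanishes. So this cocycle is a coboundary. In other words, there is $s=(J,f)\in\mathcal S^+$ with
\begin{equation}\label{eq:cobound}
s\,\theta(w)\,s^{-1}\in\mathcal I\,\theta(\bar w)\qquad\text{for all }w\in N'.
\end{equation}

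\smallskip
\emph{Step 3: the isomorphism.} Since $s\in\mathcal S^+$, the element $J'=(f^{-1})^{\ot2}(J)$ is an admissible twist, and $f:B_1^{J'}\to B_1$ is an isomorphism of Hopf algebras. Replace $B'$ by $B'^{J'}$, and identify its identity component with $B_1$ through $f$. The pair attached to $w\in N'$ becomes
\[
\Big(f^{\ot2}\big(J'\,J_w\,(\ad w)^{\ot2}(J'^{-1})\big),\ f\circ\ad w\circ f^{-1}\Big)=s\,\theta(w)\,s^{-1}.
\]
So we may assume that $s=1$ in \eqref{eq:cobound}. Then each $n\in N$ has a lift $\iota(n)\in N'$ with $\theta(\iota(n))=\theta(n)$.

This lift is unique. Indeed, two such lifts differ by an element $y\in1+\mathfrak n$ with $\theta(y)=1$. Such a $y$ is group-like, so it has finite order, and it is unipotent; hence $y=1$. It follows that $\iota:N\to N'$ is a homomorphism, equal to the identity on $N\cap B_1$.

We have $B_g=B_1n$ for any $n\in N\cap B_g$. So the formula
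\[
\Psi(bn)=b\,\iota(n),\qquad b\in B_1,\ n\in N,
\]
defines a filtered linear bijection $\Psi:B\to B'$ that induces the identity of $B$. It is multiplicative because $\ad\iota(n)=\ad n$ on $B_1$. It is comultiplicative because $\Delta(bn)=\Delta(b)J_n(n\ot n)$ and $J_{\iota(n)}=J_n$.

The composite of the admissible twists used above is admissible, and it lies in the identity component. Dualizing gives the theorem.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:B}}
Let $K=\gr H=R\#A$ and $V=R(1)$. The Nichols algebra $\toba(V)$ is a subquotient of $R$, so it is finite-dimensional. By Proposition \ref{prop:support}, $V$ is supported in $Z$. Since $R$ is strict, the iterated comultiplication embeds $R(n)$ in $V^{\ot n}$. So $R$ is supported in $Z$ as well. By Lemma \ref{lem:restrict}, $R$ is a Hopf algebra in $\yd{A_Z}$.

Let $F=\Gamma/Z$. The Hopf subalgebra $\C^F\subseteq\C^\Gamma$ acts trivially on $R$, so it is central in $K$. By Theorem \ref{thm:descent} it is central in $H$. Hence $e_ZH$ is a lifting of $e_ZK=R\#A_Z$.

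By Lemma \ref{lem:toral}, $A_Z$ is basic with abelian character group. Proposition \ref{prop:basic} shows that $R=\toba(V)$ and that $e_ZH$ is a cocycle lifting. Theorem \ref{thm:descent} now gives the required isomorphism.

Conversely, a cocycle as in the statement is trivial on $A\ot A$. So the deformation contains $A$ as a Hopf subalgebra. Its coalgebra structure is unchanged, so its coradical lies in $A$. \qed

\medskip
We finish with the proof of the third theorem. It consists in deciding when a vertex can be added to the Dynkin diagram of $Y$. For this point of view on Nichols algebras over small quantum groups, see \cite{CL,AA}.

\subsection*{Proof of Theorem \ref{thm:C}}
Put $A=\mathcal O_\epsilon(\Gamma)$ and $n=|I|$. By Remark \ref{rmk:examples}$(b)$, the Hopf algebras over $A$ are those with Hopf coradical $A$. Here $Z=1$, $A_Z=\ue^*$ and $I_+=I_-=I$.

The group $M=X\times\Lambda\simeq(\Z/\ell)^{2n}$ carries the symmetric bicharacter
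\[
\langle(\chi,t),(\chi',t')\rangle=\chi(t')\chi'(t),
\]
which gives the edge labels. The vertex $(\chi,t)$ has label $\chi(t)$. The vertices of $Y$ are $\beta_i^\pm=(\alpha_i^{\pm1},K_i)$, and
\[
\langle\beta_i^\pm,\beta_j^\pm\rangle=\epsilon^{\pm2(\alpha_i,\alpha_j)},\qquad\langle\beta_i^+,\beta_j^-\rangle=1.
\]
The determinant of $((\alpha_i,\alpha_j))$ is prime to $\ell$. So the $\beta_i^\pm$ form a basis of $M$. Thus $M$ is the orthogonal sum of the subgroups $M^\pm=\langle\beta_i^\pm:i\in I\rangle$, and the bicharacter is nondegenerate on each of them.

Suppose that there is $H\neq A$ over $A$. Its infinitesimal braiding is nonzero, so it has a highest weight $\beta\in M$. By Theorem \ref{thm:A}, the diagram with vertices $\beta_i^\pm$ and $\beta$ has a finite-dimensional Nichols algebra. In particular the label of $\beta$ is not $1$, so $\beta\neq0$. By Theorem \ref{thm:heck}$(ii)$, the diagram is of finite Cartan type.

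In a connected diagram of finite Cartan type, the vertex labels lie in a set $\{r,r^d\}$ with $d\leq3$. The vertices $\beta_i^+$ and $\beta_i^-$ have mutually inverse labels, of order $\ell$ prime to $6$. So they cannot lie in the same component. Hence $\beta$ is orthogonal to one of $M^\pm$.

By symmetry we may assume that $\beta=\sum_ic_i\beta_i^+$. As $\beta\neq0$, the vertices $\beta_1^+,\dots,\beta_n^+,\beta$ form a connected diagram of rank $n+1$, and all its vertex labels have order $\ell$. The vector $(c_1,\dots,c_n,-1)$ lies in the kernel of its Cartan matrix modulo $\ell$. So $\ell$ divides the determinant of this matrix. That determinant is $n+2$ in type $A_{n+1}$, and at most $4$ in every other type. Hence the diagram has type $A_{n+1}$ and $\ell\mid n+2$. It follows that $G=SL_m$ with $m=n+1$, and $\ell\mid m+1$.

Conversely, let $G=SL_m$ with $\ell\mid m+1$, and take $\epsilon^{1/m}=\epsilon^{-1}$. With this choice the $R$-matrix lies in $\ue\ot\ue$. So it makes the standard $A$-comodule $V$, with basis $x_1,\dots,x_m$, an object of $\yd A$. Its braiding is $\epsilon^{-1/m}\hat R=\epsilon\hat R$, where $\hat R$ is the usual Hecke symmetry with eigenvalues $\epsilon$ and $-\epsilon^{-1}$.

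This braiding acts by $\epsilon^2$ on each $x_i\ot x_i$, and by $-1$ on the quantum antisymmetric tensors. Therefore, in $\toba(V)$, we have $x_i^\ell=0$ and the $x_i$ commute up to nonzero scalars. So $\toba(V)\#A$ is a finite-dimensional Hopf algebra over $A$ that is different from $A$. \qed

\end{document}
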